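# Finite products of selectively separable spaces: a solution in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a countable regular selectively separable space whose square is not selectively separable. More generally, among the finite products of finitely many spaces, selective separability can follow any pattern that is closed under passing to factors.

## 1. The problem and the result

A space is *selectively separable* (SS, or M-separable) if for every sequence $(D_n)$ of dense sets there are finite $F_n\subseteq D_n$ with $\bigcup_nF_n$ dense. The notion is due to Scheepers [11]. Bella, Bonanzinga, Matveev and Tkachuk [5] asked whether the product of two SS spaces is SS.

### Previous results

Counterexamples were known under additional hypotheses:

- CH (Babinkostova [1]; Gruenhage and Sakai [7]);
- Martin's Axiom for countable posets (Barman and Dow [3]);
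- $\mathfrak b=\mathfrak d$ (Repovš and Zdomskyy [8]);
- $\mathfrak d\le\mathfrak r$ with $\mathfrak d$ regular, and in the Blass–Shelah model, through function spaces over the Menger sets of Szewczak, Tsaban and Zdomskyy [12].

There were also positive consistency results. The product of two countable spaces is SS under PFA if both are Fréchet [4], and in the Laver model if both are H-separable [9]. In the Miller model, if $T$ is separable metrizable and $C_p(T)$ is SS, then its product with every countable SS space is SS [10].

The remaining problem was **whether there is a counterexample in ZFC**, or whether products of countable SS spaces can consistently always be SS. To my knowledge it has stayed open. I cite the literature from memory, and none of the results above is used in the proofs.

### What is new

Order $\omega^d$ coordinatewise. For $\nu\in\omega^d$ write $|\nu|=\sum_i\nu(i)$ and
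$$X^\nu=X_1^{\nu(1)}\times\dots\times X_d^{\nu(d)}.$$
The empty product is a point.

**Theorem 1 (ZFC).** Let $d\ge1$ and let $\Delta\subseteq\omega^d$ be nonempty and downward closed. There are countable dense subspaces $X_1,\dots,X_d$ of $2^{\mathfrak c}$ such that
$$X^\nu\text{ is selectively separable}\iff\nu\in\Delta .$$
Moreover, the topology of each $X_i$ is an analytic subset of $2^{X_i}$.

**Corollary 2 (ZFC).**

1. There is a countable regular SS space whose square is not SS.
2. For every $n\ge1$ there is a countable regular $X$ such that $X^n$ is SS and $X^{n+1}$ is not.
3. There are countable regular $X,Y$, all of whose finite powers are SS, such that $X\times Y$ is not SS.

For (1) and (2), take $d=1$ and $\Delta=\{0,\dots,n\}$. For (3), let $\Delta$ be the union of the two axes of $\omega^2$.

### The method

The starting point is the spare-coordinate idea of Bella, Matveev and Spadaro [6, §4.3], which they use in two ways. They build a countable dense subspace of $2^{\mathfrak c}$ in which every selection is defeated by a single coordinate. They also obtain good selections in $X\times Y^\omega$ by giving each task its own open cell in an unused coordinate of $Y^\omega$.

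We put both devices into one space. Coordinates of the first kind defeat selections in the products outside $\Delta$. Coordinates of the second kind have cells indexed by finite *tests*, and they produce selections in the products inside $\Delta$. A fair-division lemma keeps the two devices from interfering. The paper [6] quotes a CH counterexample to the product problem but does not consider the ZFC question.

### Two standard facts

As in [2], a space is *mH-separable* if for every decreasing sequence $(D_n)$ of dense sets there are finite $F_n\subseteq D_n$ such that every nonempty open set meets all but finitely many $F_n$.

**(F1)** *Every mH-separable space is SS.* Given dense sets $D_n$, apply the definition to the sets $\bigcup_{m\ge n}D_m$ to get finite sets $F'_n$. The finite sets $F_m=D_m\cap\bigcup_{n\le m}F'_n$ have the same union as the $F'_n$.

**(F2)** *If $Z\times Z'$ is SS and $Z'\neq\emptyset$, then $Z$ is SS.* Select from the sets $D_n\times Z'$ and project.

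By (F2), downward closure of $\Delta$ is necessary. So Theorem 1 describes all possible patterns.

## 2. Two combinatorial lemmas

Let $Q$ be the set of finite subsets of $\omega$, with a fixed ordering $\prec$ of type $\omega$. In this section only the ordering matters. An *interval* is a convex set, possibly empty or infinite. Write $[k]=\{1,\dots,k\}$.

A *block sequence* of length $k$ is a sequence $\mathbf R=(R_1,\dots,R_k)$ of nonempty finite subsets of $Q$ such that every element of $R_r$ precedes every element of $R_{r+1}$. For $A\subseteq Q$ put
$$\operatorname{hit}(A,\mathbf R)=\{r\in[k]:A\cap R_r\ne\emptyset\}.$$
If $A$ is an interval of $Q$, this is an interval of $[k]$.

The first lemma is a discrete form of the classical moving-knife argument of Dubins and Spanier.

**Lemma 3.** Let $W$ be an interval of $Q$ and let $\mathbf R^1,\dots,\mathbf R^m$ be block sequences, where $m\geq 1$. Then $W$ is a union of intervals $A_1,\dots,A_m$ with
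$$|\operatorname{hit}(A_l,\mathbf R^l)|\le\big\lceil |\operatorname{hit}(W,\mathbf R^l)|/m\big\rceil\qquad(l\in[m]).$$

*Proof.* For each $l$, cut between blocks of $\mathbf R^l$ to get initial segments
$$\emptyset=I^l_0\subseteq I^l_1\subseteq\dots\subseteq I^l_m=W$$
of $W$ such that each $I^l_r\setminus I^l_{r-1}$ meets at most the stated number of blocks of $\mathbf R^l$.

Choose distinct $l_1,\dots,l_m$ successively, so that $I^{l_r}_r$ is largest among the sets $I^l_r$ with $l\notin\{l_1,\dots,l_{r-1}\}$. Put $A_{l_r}=I^{l_r}_r\setminus I^{l_r}_{r-1}$.

For $r\ge2$ we have $I^{l_r}_{r-1}\subseteq I^{l_{r-1}}_{r-1}$. By induction, $A_{l_1}\cup\dots\cup A_{l_r}\supseteq I^{l_r}_r$. Now take $r=m$. ∎

**Lemma 4.** Let $(n_1,\dots,n_d)\in\omega^d$ and $E\in\omega$. There are $k\ge1$ and families $\mathcal H_1,\dots,\mathcal H_d$ of subsets of $[k]$, each containing $\emptyset$, with the following properties.

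**(A)** For each $i$ and any $n_i+1$ block sequences $\mathbf R^l$ of length $k$, there are sets $A_l$ covering $Q$ such that $\operatorname{hit}(A_l,\mathbf R^l)\in\mathcal H_i$ for every $l$.

**(B)** If for each $i$ we choose $n_i$ members of $\mathcal H_i$, with repetitions allowed, then more than $E$ elements of $[k]$ lie in none of the chosen sets.

For $d=1$ this is immediate from Lemma 3: take $k=(n_1+1)(E+1)$ and let $\mathcal H_1$ consist of the sets of size at most $E+1$. That case suffices for Corollary 2(1) and (2).

*Proof.* Put
$$q=1+\max_i n_i,\qquad \rho_1=1,\qquad \rho_{i+1}=4q^3\rho_i^2,\qquad k=(E+1)\rho_{d+1}.$$
For $i\le d+1$, split $[k]$ into $\rho_i$ intervals of length $w_i=k/\rho_i$, called *$i$-cells*. For $i\le d$ we have $w_i\ge\rho_{i+1}/\rho_i=4q^3\rho_i$.

Let $\mathcal H_i$ consist of the sets $H\subseteq[k]$ that are unions of at most $q\rho_i$ intervals and satisfy
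$$|H\cap I|\le \frac{w_i}{n_i+1}+2q\rho_i\quad\text{for every $i$-cell }I.$$

(A) Let $m=n_i+1$. Cut $Q$ immediately after $\max R^l_{tw_i}$, for all $l\in[m]$ and $1\le t<\rho_i$. This divides $Q$ into at most $q\rho_i$ intervals, called *pieces*. Apply Lemma 3 in each piece, and let $A_l$ be the union of the intervals assigned to $l$. These sets cover $Q$, and $H=\operatorname{hit}(A_l,\mathbf R^l)$ is a union of at most $q\rho_i$ intervals.

Fix $l$ and an $i$-cell $I$. For each piece $W$, the set $\operatorname{hit}(W,\mathbf R^l)$ lies in a single $i$-cell. Each cut splits at most one block of $\mathbf R^l$. Hence the sizes of those sets $\operatorname{hit}(W,\mathbf R^l)$ that lie in $I$ add up to at most $w_i+q\rho_i$. Allowing for rounding in each piece,
$$|H\cap I|\le \frac{w_i+q\rho_i}{m}+q\rho_i\le\frac{w_i}{m}+2q\rho_i.$$
So $H\in\mathcal H_i$.

(B) Let $G_i$ be the union of the chosen members of $\mathcal H_i$. We find $i$-cells $I_i$ with $I_1=[k]$ and $I_{i+1}\subseteq I_i\setminus G_i$. Given $I_i$, we have
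$$|I_i\setminus G_i|\ge\frac{w_i}{n_i+1}-2n_iq\rho_i\ge\frac{w_i}q-2q^2\rho_i\ge\frac{w_i}{2q}.$$
The set $I_i\setminus G_i$ is a union of at most $n_iq\rho_i+1\le q^2\rho_i$ intervals. One of them has at least $w_i/(2q^3\rho_i)=2w_{i+1}$ elements, so it contains an $(i+1)$-cell $I_{i+1}$.

The last cell $I_{d+1}$ has $E+1$ elements and misses every $G_i$. ∎

## 3. The spaces

### Functions on the Cantor set

Let $K=\mathcal P(\omega)$ with the Cantor topology, and let $P=K\setminus Q$. Then $P$ is a dense $G_\delta$ in $K$, homeomorphic to $\omega^\omega$. Each set
$$Q_n=\{s\in Q:|s|\le n\}$$
is closed in $K$.

Let $C$ be the countable set of continuous functions $z:K\to\{0,1\}$. For each $z\in C$, every sufficiently large integer $g$ is a *modulus* for $z$, meaning that
$$z(a)=z(a\cap\{0,\dots,g-1\})\quad\text{for all }a\in K.$$

We will use the following interpolation fact.

**(I)** Let $z\in C$, let $L\subseteq Q$ be closed in $K$, and let $\varphi$ be a finite partial function from $P$ to $\{0,1\}$. Then some $z'\in C$ agrees with $z$ on $L$ and extends $\varphi$.

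To see this, redefine $z$ on pairwise disjoint clopen neighbourhoods of the points of $\operatorname{dom}\varphi$, chosen to miss $L$.

### Parameters

Fix $\Delta$ as in Theorem 1. By Dickson's lemma, every subset of $\omega^d$ has finitely many minimal elements. Choose $M\ge1$ such that $|\mu|\le M$ for every minimal element $\mu$ of $\omega^d\setminus\Delta$.

Let $(\nu_j)_{j\ge1}$ be a sequence in $\Delta$ listing every element infinitely often. Recursively put
$$e_j=1+M\sum_{1\le t<j}t\,k_t,$$
and let $k_j,\mathcal H_{1,j},\dots,\mathcal H_{d,j}$ be given by Lemma 4 for the vector $\nu_j$ and $E=|\nu_j|e_j$.

### Tests

A *test of level $j$* is a sequence $c=(p_1,\dots,p_{k_j})$ of functions $p_r:R_r\to\{0,1\}$, where $(R_1,\dots,R_{k_j})$ is a block sequence and $|R_r|\le j$ for all $r$. Its *support* is $\bigcup_rR_r$, which has at most $jk_j$ elements. For $z\in C$ put
$$\operatorname{Err}(z,c)=\{r\in[k_j]:z|R_r\ne p_r\}.$$
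For $i\in[d]$, say that $z$ *$i$-passes* $c$ if
$$|\operatorname{Err}(z,c)\setminus H|\le e_j\quad\text{for some }H\in\mathcal H_{i,j}.$$

Let $T_j$ be the countably infinite discrete space consisting of the tests of level $j$ and a blank symbol $*$. Every function $i$-passes $*$.

Let $B$ be the countable set of those $b\in\prod_{j\ge1}T_j$ with $b(j)=*$ for all but finitely many $j$. Write $\operatorname{supp}b$ for the union of the supports of the tests in $b$. It is a finite subset of $Q$.

### Definition of the spaces

Put
$$X_i=\{(b,z)\in B\times C: z\text{ $i$-passes }b(j)\text{ for every }j\}.$$
Whether $(b,z)\in X_i$ depends only on $b$ and $z|\operatorname{supp}b$.

Since $P$ is dense in $K$, the map $(b,z)\mapsto(b,z|P)$ is injective. We use it to regard $X_i$ as a subspace of $\big(\prod_jT_j\big)\times2^P$. A base consists of the sets
$$O_i(\sigma,\varphi)=\{(b,z)\in X_i: b\text{ extends }\sigma,\ z\text{ extends }\varphi\},$$
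where $\sigma\in T_1\times\dots\times T_J$ for some $J$, and $\varphi$ is a finite partial function from $P$ to $\{0,1\}$.

Thus the topology refers to the values of $z$ on $P$, while the tests refer to its values on $Q$.

The *multiplicity vector* of a list $i_1,\dots,i_N\in[d]$ is the vector $\mu$ with $\mu(i)=|\{l:i_l=i\}|$.

**Lemma 5.** Let $1\le N\le M$, and let $i_1,\dots,i_N\in[d]$ have multiplicity vector $\mu$. Let $b_1,\dots,b_N\in B$ and $s^*\in Q$. There are $z_1,\dots,z_N\in C$ such that

1. $(b_l,z_l)\in X_{i_l}$ and $z_l(s^*)=0$ for every $l$;
2. if $\mu\notin\Delta$, the pointwise product $z_1\cdots z_N$ is identically zero on $K$.

*Proof.* Choose $J$ with $b_l(j)=*$ for all $l$ and all $j>J$. Replacing blanks by tests only adds requirements, so assume that $b_l(j)$ is a test whenever $j\le J$. Let $\mathbf R^{l,j}$ be its block sequence.

For each $j\le J$ we choose sets $A_{l,j}\subseteq Q$ such that
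$$H_{l,j}:=\operatorname{hit}(A_{l,j},\mathbf R^{l,j})\in\mathcal H_{i_l,j}.$$

- If $\mu\in\Delta$, take all of them empty.
- If $\mu\notin\Delta$, then $\mu\not\le\nu_j$, so $\mu(i)\ge\nu_j(i)+1$ for some $i$. Apply (A) to $\nu_j(i)+1$ of the indices $l$ with $i_l=i$, and put $A_{l,j}=\emptyset$ for all other $l$. In this case $\bigcup_lA_{l,j}=Q$.

Let $S_0=\{s^*\}$, and let $S_j$ be the union of $S_{j-1}$ and the supports of $b_1(j),\dots,b_N(j)$. Since $N\le M$, we have $|S_{j-1}|\le e_j$.

Define $u_l:S_J\to\{0,1\}$ as follows. Put $u_l(s^*)=0$. For $s\in S_j\setminus S_{j-1}$, put $u_l(s)=p(s)$ if $s\notin A_{l,j}$ and $s$ lies in the domain of an entry $p$ of $b_l(j)$. Such an entry is unique. Otherwise put $u_l(s)=0$.

Choose pairwise disjoint clopen neighbourhoods $W_s\subseteq K$ of the points $s\in S_J$. Let $z_l$ equal $u_l(s)$ on $W_s$, and $0$ outside $\bigcup_sW_s$.

The function $z_l$ extends every entry of $b_l(j)$ whose domain misses $A_{l,j}\cup S_{j-1}$. The domains are pairwise disjoint, so at most $e_j$ of them meet $S_{j-1}$. Hence
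$$|\operatorname{Err}(z_l,b_l(j))\setminus H_{l,j}|\le e_j,$$
which proves (1).

If $\mu\notin\Delta$, each $s\in S_j\setminus S_{j-1}$ lies in some $A_{l,j}$, and then $z_l$ vanishes on $W_s$. All the $z_l$ vanish on $W_{s^*}$ and outside $\bigcup_sW_s$. This proves (2). ∎

**Lemma 6.** For every $i\in[d]$ and $s\in Q$, the set
$$E_{i,s}=\{(b,z)\in X_i:z(s)=0\}$$
meets $O_i(\sigma,\varphi)$ for all $\sigma$ and $\varphi$. In particular, every $O_i(\sigma,\varphi)$ is nonempty, and $X_i$ embeds densely in $2^{\mathfrak c}$.

*Proof.* Extend $\sigma$ by blanks to $b\in B$. Lemma 5 with $N=1$ gives $(b,z)\in E_{i,s}$. Apply (I) with $L=\{s\}\cup\operatorname{supp}b$ to obtain $(b,z')\in E_{i,s}\cap O_i(\sigma,\varphi)$.

So $X_i$ is dense in $\big(\prod_jT_j\big)\times2^P$. That space is homeomorphic to $P\times2^P$, which is dense in $K\times2^P\cong2^{\mathfrak c}$. ∎

## 4. Products outside $\Delta$

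**Proposition 7.** If $\mu\notin\Delta$, then $X^\mu$ is not SS.

*Proof.* By (F2) we may assume that $\mu$ is minimal outside $\Delta$. Write $X^\mu=\prod_{l=1}^NX_{i_l}$, where $1\le N\le M$. Put
$$D_n=\big\{((b_l,z_l))_{l\le N}\in X^\mu: z_1\cdots z_N\text{ vanishes on }Q_n\big\}.$$

*Each $D_n$ is dense.* Consider a basic open set $\prod_lO_{i_l}(\sigma_l,\varphi_l)$, and extend each $\sigma_l$ by blanks to $b_l\in B$. Lemma 5 gives $(b_l,z_l)\in X_{i_l}$ with $z_1\cdots z_N\equiv0$. By (I), choose $z'_l$ extending $\varphi_l$ and agreeing with $z_l$ on $Q_n\cup\operatorname{supp}b_l$. Then $((b_l,z_l'))_{l\le N}$ lies in both $D_n$ and the given open set.

*No finite selection is dense.* Let $F_n\subseteq D_n$ be finite. Choose $g_0<g_1<\cdots$ such that $g_n$ is a modulus for every function $z_l$ occurring in a point of $F_n$. Put
$$a=\{g_n:n\in\omega\}\in P,\qquad s_n=\{g_0,\dots,g_{n-1}\}\in Q_n.$$
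For every $((b_l,z_l))_{l\le N}\in F_n$ we have
$$z_1(a)\cdots z_N(a)=z_1(s_n)\cdots z_N(s_n)=0.$$
Therefore $\bigcup_nF_n$ misses the open set
$$\prod_{l=1}^N\{(b,z)\in X_{i_l}:z(a)=1\},$$
which is nonempty by Lemma 6. ∎

## 5. Products inside $\Delta$

Consider a product $Z=\prod_{l=1}^NX_{i_l}$, a point $x=((b_l,z_l))_{l\le N}\in Z$, and $j\ge1$. For $\bar a\in K^j$, let $V_{x,j}(\bar a)$ be the set of all $((b'_l,z'_l))_{l\le N}\in Z$ such that, for every $l$,

- $b'_l(t)=b_l(t)$ for $1\le t<j$, and
- $z'_l(a)=z_l(a)$ for every entry $a$ of $\bar a$.

This set need not be open when $\bar a$ has entries in $Q$. The definition of the topology and the continuity of the members of $C$ give two facts.

**(V1)** If $\bar a\in P^j$, then $V_{x,j}(\bar a)$ is an open neighbourhood of $x$. As $j$ ranges over any infinite set of positive integers and $\bar a$ over $P^j$, these sets form a neighbourhood base at $x$.

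**(V2)** For each $y\in Z$, the set $\{\bar a\in K^j:y\in V_{x,j}(\bar a)\}$ is clopen in $K^j$.

**Proposition 8.** If $\nu\in\Delta$, then $X^\nu$ is mH-separable, and hence SS.

*Proof.* We may assume $N=|\nu|\ge1$. Write $Z=X^\nu=\prod_{l=1}^NX_{i_l}$, and let $D_0\supseteq D_1\supseteq\cdots$ be dense in $Z$.

Fix $x=((b_l,z_l))_{l\le N}\in Z$ and a level $j$ with $\nu_j=\nu$. Write $V=V_{x,j}$. Call $\bar a\in K^j$ *bad* if $V(\bar a)\cap D_n=\emptyset$ for some $n$.

**Claim.** There is a finite $S\subseteq Q$ such that every bad tuple has an entry in $S$.

Suppose not. By (V1), every bad tuple has at least one entry in $Q$. By assumption, every finite initial segment of $Q$ is avoided by some bad tuple. So we can successively choose bad tuples $\bar a^1,\dots,\bar a^{k_j}$ such that the sets
$$R_r=\{\text{entries of }\bar a^r\}\cap Q$$
form a block sequence. Since $|R_r|\le j$, each
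$$c_l=(z_l|R_1,\dots,z_l|R_{k_j})$$
is a test of level $j$.

Let $G$ be the finite set of all entries of these tuples that lie in $P$. We use the spare coordinate $j$ to impose the tests $c_l$. Put
$$\sigma_l=(b_l(1),\dots,b_l(j-1),c_l),\qquad O=\prod_{l=1}^NO_{i_l}(\sigma_l,z_l|G).$$
The set $O$ is open, and it is nonempty by Lemma 6. We show that
$$O\subseteq V(\bar a^1)\cup\dots\cup V(\bar a^{k_j}).\tag{$*$}$$

Let $y=((b'_l,z'_l))_{l\le N}\in O$. Since $b'_l(j)=c_l$, the function $z'_l$ must $i_l$-pass $c_l$. Choose $H_l\in\mathcal H_{i_l,j}$ with
$$|\operatorname{Err}(z'_l,c_l)\setminus H_l|\le e_j.$$
The list $i_1,\dots,i_N$ has multiplicity vector $\nu_j$. By (B), more than $Ne_j$ elements of $[k_j]$ lie outside $\bigcup_lH_l$. At most $Ne_j$ of those lie in $\bigcup_l\operatorname{Err}(z'_l,c_l)$.

Hence there is $r$ with $z'_l|R_r=z_l|R_r$ for all $l$. Also $z'_l|G=z_l|G$, and $b'_l$ agrees with $b_l$ below $j$. Thus $y\in V(\bar a^r)$, proving $(*)$.

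The tuples $\bar a^r$ are bad and the $D_n$ decrease, so a single $D_n$ misses all the sets $V(\bar a^r)$. By $(*)$ it misses $O$, contradicting density. This proves the Claim.

Write the open set $K\setminus S$ as an increasing union of compact sets $L_n$. No tuple in $(L_n)^j$ is bad. By (V2), the sets
$$\{\bar a\in K^j:y\in V(\bar a)\}\qquad(y\in D_n)$$
therefore form an open cover of $(L_n)^j$. By compactness, there is a finite $F_n^{x,j}\subseteq D_n$ that meets $V(\bar a)$ for every $\bar a\in(L_n)^j$.

Since $P\subseteq K\setminus S$, each $\bar a\in P^j$ lies in $(L_n)^j$ for all large $n$. Consequently,
$$\text{for each }\bar a\in P^j,\quad F_n^{x,j}\cap V_{x,j}(\bar a)\ne\emptyset\ \text{ for all large }n.\tag{$**$}$$

Finally, enumerate the countably many pairs $(x,j)$ with $x\in Z$ and $\nu_j=\nu$. Let $F_n$ be the union of the sets $F_n^{x,j}$ over the first $n+1$ pairs. This is a finite subset of $D_n$.

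There are infinitely many $j$ with $\nu_j=\nu$. So by (V1), every nonempty open set contains some $V_{x,j}(\bar a)$ with $\nu_j=\nu$ and $\bar a\in P^j$. By $(**)$, it meets all but finitely many $F_n$. Thus $Z$ is mH-separable, and it is SS by (F1). ∎

**Completion of the proof of Theorem 1.** Lemma 6 and Propositions 7 and 8 give everything except analyticity. Apply (V1) and (V2) to $Z=X_i$. A set $U\subseteq X_i$ is open exactly when
$$\forall x\in X_i\ \big(x\notin U\ \text{ or }\ \exists j\ \exists\bar a\in P^j\ \ V_{x,j}(\bar a)\subseteq U\big).$$
By (V2), the condition $V_{x,j}(\bar a)\subseteq U$ defines a closed subset of the Polish space $P^j\times2^{X_i}$. Its projection to $2^{X_i}$ is analytic. Analytic sets are closed under countable unions and intersections, so the topology is analytic. ∎

## 6. A consequence for the selection game

In the game $\mathsf G_{\rm fin}(\mathcal D,\mathcal D)$, One plays dense sets and Two answers each with a finite subset. Two wins if the union of the answers is dense. A space is SS$^+$ if Two has a winning strategy. Barman and Dow [3] showed in ZFC that SS does not imply SS$^+$. Our spaces show that the implication fails in a strong way even for analytic topologies.

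**Corollary 9 (ZFC).** There is a countable regular space with analytic topology, all of whose finite powers are SS, on which One has a winning strategy in $\mathsf G_{\rm fin}(\mathcal D,\mathcal D)$.

*Proof.* Take $X_1$ for $d=1$ and $\Delta=\omega$. One starts with $s_0=\emptyset$ and in round $n$ plays $E_{1,s_n}$, which is dense by Lemma 6. After Two answers with $F_n$, One chooses a common modulus $g_n$ for the functions occurring in $F_n$, larger than all earlier $g_m$, and puts $s_{n+1}=s_n\cup\{g_n\}$.

Let $a=\{g_n:n\in\omega\}$. For $(b,z)\in F_n$ we have $z(a)=z(s_n)=0$. So Two's answers all miss the nonempty open set $\{(b,z)\in X_1:z(a)=1\}$. ∎

**Limits of the result.** The space in Corollary 2(1) is mH-separable. In ZFC it cannot be required to be H-separable, which is the same property for arbitrary rather than decreasing sequences, by [9]. Assuming PFA is consistent, it cannot be required to be Fréchet, by [4]. The corresponding ZFC product questions for R-separable spaces and for topological groups are not settled here.
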